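\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[The Picard group of a noncommutative torus]
{A Short Computation of the Picard Group of a Noncommutative Algebraic Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_q$ be the algebra of Laurent polynomials in $x$ and $y$ with $xy=qyx$,
where $q\in\C^*$ has infinite order. Berest, Ramadoss and Tang proved that
$\Pic(A_q)\cong(\C^*/q^{\Z})^2\rtimes\SL_2(\Z)$. We give a short,
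self-contained proof that needs neither a classification of ideals nor
reduction to positive characteristic. Its main step is that the elements of
minimal width in a right ideal generate a cyclic submodule, which every
automorphism of the ideal preserves. The same idea shows that a noncyclic ideal
has only scalar automorphisms, and it extends to simple quantum tori of any rank
over any field.
\end{abstract}

\maketitle

\section{Introduction}

For $q\in\C^*$, denote by $A_q$ the $\C$-algebra with invertible generators $x$
and $y$ and the relation $xy=qyx$. Our standing hypothesis is
\begin{equation}\label{nu}
q \ \text{ is not a root of unity.}
\end{equation}
The main result of Berest, Ramadoss and Tang (\cite{BRT}, Theorem~3) says that
every invertible $A_q$-bimodule comes from an automorphism of $A_q$, and that
this gives an isomorphism
$$
\Pic(A_q)\cong(\C^*/q^{\Z})^2\rtimes\SL_2(\Z)\ .
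$$
In this note we $(a)$ give an elementary proof of that theorem, $(b)$ give an
elementary proof that noncyclic right ideals of $A_q$ have only scalar
automorphisms, and $(c)$ extend the equality of the Picard group with the outer
automorphism group to all simple quantum tori. Part $(a)$ is our main purpose,
and it does not depend on the other two.

The automorphisms of $A_q$ are easy to list, so the difficulty is to show that
an invertible bimodule is cyclic as a right module. We know of two earlier
proofs. The first, in \cite{BRT}, parametrizes all right ideals of $A_q$ by
quantum Calogero-Moser spaces. This parametrization is derived there from double
affine Hecke algebras and multiplicative preprojective algebras, and a proof by
elementary methods is attributed to unpublished notes of Berest and Chalykh. A
Laurent series computation with the resulting generators then gives the
statement in $(b)$, from which cyclicity follows. The second proof, due to
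Tikaradze (\cite{T}, Theorem~6.1), also covers tensor products of quantum tori.
It proceeds by reduction to finite fields, where $q$ becomes a root of unity, in
the spirit of Stafford's work on the Weyl algebra \cite{St}.

Our argument stays inside $A_q$. The \emph{width} of a nonzero element is the
difference between its highest and lowest degrees in $y$. In a nonzero right
ideal $M$, the elements of least width generate a cyclic submodule $M_0$, because
$\C[x^{\pm1}]$ is a principal ideal domain. Automorphisms of $M$ preserve $M_0$,
because width is additive. If $M$ is an invertible bimodule, its endomorphism
ring is a copy of $A_q$ and is therefore spanned by automorphisms. Thus $M_0$ is
a subbimodule, and the simplicity of $A_q$ forces $M_0=M$.

The closest antecedent of this argument is \cite{BRT}, Lemmas~1 and~2, which
adapt \cite{BW}, Lemma~5.1 and use \cite{St}, Lemma~4.2. There an ideal is
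replaced by a normalized fractional ideal in $\C(x)[y^{\pm1}]$, whose
automorphisms are shown to be monomials. Our Lemmas~\ref{cyc} and~\ref{inv} are a
version of this normalization that needs no fractions, and their proofs use the
classical device of taking an element of least degree. What we add is the
observation that this much already determines the Picard group. The
Calogero-Moser parametrization, and the geometric form of the Morita
classification that \cite{BRT} deduces from it, are neither used nor reproved
here.

The note is arranged as follows. Section~\ref{S2} treats elements of minimal
width, and Section~\ref{S3} completes the computation of $\Pic(A_q)$
(Theorem~\ref{Pic}). Section~\ref{S4} proves $(b)$ and applies it to Morita
equivalence. The Appendix proves $(c)$.

\section{Elements of Minimal Width in Ideals of $A_q$}\label{S2}

Put $A:=A_q$ and $R:=\C[x^{\pm1}]$. The monomials $x^iy^j$ form a basis of $A$,
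so each nonzero $a\in A$ has a unique expression
$$
a=\sum_{i=r}^{s}y^ia_i\ ,\qquad a_i\in R\ ,\quad a_r\neq0\ ,\quad a_s\neq0\ .
$$
We call $w(a):=s-r$ the \emph{width} of $a$. Since
$y^if(x)\cdot y^jg(x)=y^{i+j}f(q^jx)g(x)$, the highest and lowest components of
a product are the products of the corresponding components of the factors. Hence
$A$ is a domain, and
\begin{equation}\label{add}
w(ab)=w(a)+w(b)\qquad\text{for all nonzero }a,b\in A\ .
\end{equation}
In particular, units have width zero, so they are exactly the elements
$\alpha\,x^iy^j$ with $\alpha\in\C^*$. The next two facts are well known.

\begin{lemma}\label{std}
$(1)$ The algebra $A$ is simple.

$(2)$ If $a,b\in A$ are nonzero, then $aA\cap bA\neq0$.
\end{lemma}

\begin{proof}
$(1)$ Conjugation by $x$ and by $y$ multiplies $x^iy^j$ by $q^j$ and by $q^{-i}$,
respectively. By \eqref{nu}, distinct monomials have distinct pairs of
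eigenvalues. A two-sided ideal is stable under both conjugations, so it is
spanned by monomials, and these are units.

$(2)$ Let $V_N$ be the span of the $x^iy^j$ with $|i|,|j|\le N$, and choose $c$
with $a,b\in V_c$. The subspaces $aV_N$ and $bV_N$ of $V_{N+c}$ have dimension
$(2N+1)^2$, which exceeds $\frac12\dim V_{N+c}$ for large $N$.
\end{proof}

Now let $M$ be a nonzero right ideal of $A$. Write $d=d(M)$ for the least width
of a nonzero element of $M$, and $M_0\subseteq M$ for the right ideal generated by
the elements of $M$ of width $d$.

\begin{lemma}\label{cyc}
The right ideal $M_0$ is cyclic.
\end{lemma}

\begin{proof}
Consider the right $R$-module $L:=M\cap(R\oplus yR\oplus\dots\oplus y^dR)$. By the
minimality of $d$, every nonzero element of $L$ has width $d$ and a nonzero
coefficient of $y^0$. Taking this coefficient embeds $L$ in the principal ideal
domain $R$, so $L=mR$ for some $m\in L$. Every element of $M$ of width $d$ lies
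in $Ly^j$ for some $j\in\Z$. Hence $M_0=mA$.
\end{proof}

\begin{lemma}\label{inv}
Every automorphism $\gamma$ of the right module $M$ maps $M_0$ onto itself.
\end{lemma}

\begin{proof}
Let $m\in M$ have width $d$. By Lemma~\ref{std}$(2)$, there are nonzero
$a,b\in A$ with $ma=\gamma^{-1}(m)\,b$. Applying $\gamma$ gives $\gamma(m)\,a=mb$.
Taking widths in these two equations and subtracting, we get
$$
w(\gamma(m))+w(\gamma^{-1}(m))=2d\ .
$$
Both terms on the left are at least $d$, so both equal $d$. Thus
$\gamma^{\pm1}(m)\in M_0$.
\end{proof}

\begin{theorem}\label{key}
Let $M$ be a nonzero right ideal of $A$. If $\End_A(M)$ is spanned by its units,
then $M$ is cyclic.
\end{theorem}

\begin{proof}
By Lemma~\ref{inv}, $M_0$ is stable under all endomorphisms of $M$. Left
multiplication by an element of $M$ is such an endomorphism, so
$MM_0\subseteq M_0$. The two-sided ideal $AM_0$ is nonzero and hence equals $A$.
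Therefore
$$
M=MA=MAM_0=MM_0\subseteq M_0\ ,
$$
and $M=M_0$ is cyclic by Lemma~\ref{cyc}.
\end{proof}

\section{Invertible Bimodules over $A_q$}\label{S3}

All automorphisms and Morita equivalences are taken to be $\C$-linear, and $\C$
acts in the same way on both sides of a bimodule. The group $\Pic(A)$ consists of
the isomorphism classes of invertible $A$-bimodules, with product $\otimes_A$.
For $\sigma\in\Aut(A)$, let $A^\sigma$ be the right module $A$ with the left
action $a\cdot p=\sigma^{-1}(a)\,p$. The map $p\otimes p'\mapsto\tau^{-1}(p)\,p'$
identifies $A^\sigma\otimes_AA^\tau$ with $A^{\sigma\tau}$, so we have a group
homomorphism
$$
\Omega:\ \Aut(A)\to\Pic(A)\ ,\qquad \sigma\mapsto[A^\sigma]\ .
$$

We quote one basic fact of Morita theory (see \cite{L}, \S18): \emph{if $P$ is an
invertible $B$-$A$-bimodule, then $P$ is a projective right $A$-module and the
left action is an isomorphism $B\cong\End_A(P)$.} The following standard lemma
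turns such a bimodule into an ideal.

\begin{lemma}\label{ideal}
If $P$ is a nonzero projective right $A$-module and $\End_A(P)$ is a domain, then
$P$ is isomorphic to a right ideal of $A$.
\end{lemma}

\begin{proof}
As a submodule of a free module, $P$ is torsion-free and admits a nonzero
homomorphism $f:P\to A$. For $0\neq p\in P$, the endomorphism $z\mapsto pf(z)$ is
nonzero. Hence so is its square $z\mapsto pf(p)f(z)$, and $f(p)\neq0$. Thus $f$
is injective.
\end{proof}

\begin{proposition}\label{onto}
The map $\Omega$ is surjective, and its kernel is the group $\Inn(A)$ of inner
automorphisms.
\end{proposition}

\begin{proof}
Let $P$ be an invertible $A$-bimodule. Then $\End_A(P)\cong A$ is a domain
spanned by its units. By Lemma~\ref{ideal} and Theorem~\ref{key}, $P$ is
isomorphic to a nonzero cyclic right ideal, and so to $A$, as a right module. The
left action then becomes an isomorphism $A\to\End_A(A)=A$. Calling it
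$\sigma^{-1}$, we have $P\cong A^\sigma$.

A bimodule isomorphism $A^\sigma\to A$ is the same thing as left multiplication
by a unit $u$ satisfying $u\,\sigma^{-1}(a)=au$ for all $a\in A$. Such a unit
exists exactly when $\sigma$ is inner.
\end{proof}

It remains to recall the known description of $\Aut(A)$ (cf.\ \cite{BRT},
Lemma~3). Let $\SL_2(\Z)$ act on $(\C^*)^2$ by
\begin{equation}\label{act}
g\cdot(\alpha,\beta)=(\alpha^a\beta^b,\ \alpha^c\beta^d)\ ,\qquad
g=\begin{pmatrix}a&b\\c&d\end{pmatrix}.
\end{equation}
Fix a square root $t$ of $q$. For a row vector $v=(i,j)\in\Z^2$, put
$e_v:=t^{-ij-i-j}\,x^iy^j$. The relation $y^jx^k=q^{-jk}x^ky^j$ gives the usual
symmetric multiplication rule
\begin{equation}\label{mult}
e_v\,e_{v'}=t^{\det(v,v')}\,e_{v+v'}\ .
\end{equation}
Hence, for $(\alpha,\beta)\in(\C^*)^2$ and $g\in\SL_2(\Z)$, we can define
automorphisms of $A$ by
$$
\tau_{(\alpha,\beta)}(e_{(i,j)}):=\alpha^i\beta^j\,e_{(i,j)}\ ,\qquad
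\sigma_g(e_v):=e_{vg^{-1}}\ .
$$

\begin{lemma}\label{aut}
The map $((\alpha,\beta),g)\mapsto\tau_{(\alpha,\beta)}\,\sigma_g$ is an
isomorphism from $(\C^*)^2\rtimes\SL_2(\Z)$ to $\Aut(A)$. It takes $(q^\Z)^2$ onto
$\Inn(A)$.
\end{lemma}

\begin{proof}
Evaluating on the basis $e_v$, we find $\sigma_g\sigma_h=\sigma_{gh}$ and
$\sigma_g\,\tau_{(\alpha,\beta)}\,\sigma_g^{-1}=\tau_{g\cdot(\alpha,\beta)}$, and
we see that $\tau_{(\alpha,\beta)}\sigma_g$ determines $g$, $\alpha$ and $\beta$.
So the map is an injective homomorphism.

Any $\sigma\in\Aut(A)$ preserves units, so $\sigma(x)\in\C^*e_{(a,b)}$ and
$\sigma(y)\in\C^*e_{(c,d)}$ for some integers $a,b,c,d$. By \eqref{mult}, the
relation $\sigma(x)\sigma(y)=q\,\sigma(y)\sigma(x)$ reads $q^{ad-bc}=q$, whence
$ad-bc=1$ by \eqref{nu}. With $g$ as in \eqref{act}, the automorphism
$\sigma_g\sigma$ only rescales $x$ and $y$. This proves surjectivity. Finally,
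conjugation by the unit $\alpha\,x^iy^j$ is $\tau_{(q^{-j},\,q^i)}$.
\end{proof}

Combining Proposition~\ref{onto} and Lemma~\ref{aut}, we obtain the theorem of
Berest, Ramadoss and Tang.

\begin{theorem}[\cite{BRT}, Theorem~3]\label{Pic}
If $q$ is not a root of unity, then $\Omega$ induces an isomorphism
$$
(\C^*/q^{\Z})^2\rtimes\SL_2(\Z)\ \xrightarrow{\ \sim\ }\ \Pic(A_q)\ ,
$$
where the semidirect product is formed using the action \eqref{act}.
\end{theorem}

\begin{remark}
The linear term $-i-j$ in the definition of $e_v$ plays no role in \eqref{mult}.
It makes our copy of $\SL_2(\Z)$ in $\Aut(A)$ coincide with the one in
\cite{BRT}. Indeed, for
$g=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$g=\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$, the automorphism
$\sigma_g^{-1}$ sends $(x,y)$ to $(yx,y)$ and to $(x,yx^{-1})$, respectively.
\end{remark}

\section{Automorphisms of Ideals and Morita Equivalence}\label{S4}

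The proof of Theorem~\ref{Pic} in \cite{BRT} goes through a stronger form of
Theorem~\ref{key}. We did not need it above, but it too can be proved using
widths alone.

\begin{theorem}[\cite{BRT}, Theorem~2]\label{rigid}
A right ideal $M$ of $A$ that has a nonscalar automorphism is cyclic.
\end{theorem}

\begin{proof}
Let $\gamma$ be such an automorphism. By Lemmas~\ref{cyc} and~\ref{inv},
$M_0=mA=\gamma(m)A$ for some $m\neq0$, so $\gamma(m)=mu$ for a unit $u$. Given
$0\neq n\in M$, we can choose nonzero $a,b\in A$ such that
\begin{equation}\label{ore}
na=mb\ ,\qquad\text{and hence}\qquad \gamma(n)\,a=mub\ .
\end{equation}
If $u$ were a scalar, \eqref{ore} would give $\gamma(n)=un$ for all $n$. So $u$
is a multiple of some $e_v$ with $v\neq0$. The $\SL_2(\Z)$-orbit of $v$ contains
a vector $(k,0)$ with $k>0$. Transporting $M$, $\gamma$ and $m$ by a suitable
$\sigma_g$ and rescaling $\gamma$, we may assume that $u=x^k$. This step may
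change widths, so from now on we use only that $m\neq0$ and $\gamma(m)=mx^k$.

For nonzero $z\in A$, write $z^+$ and $z^-$ for its components of highest and
lowest degree in $y$, and $\deg^\pm z$ for these degrees. Let $n,a,b$ be as in
\eqref{ore}, and put $n':=\gamma(n)\,x^{-k}\in M$. Then
$$
na=mb\ ,\qquad n'\,(x^kax^{-k})=m\,(x^kbx^{-k})\ .
$$
Conjugation by $x^k$ acts on $y^iR$ as the scalar $q^{ki}$. Comparing the extreme
components in the two equations and cancelling $a^\pm$, we get
$$
(n')^\pm=\lambda_\pm\,n^\pm\ ,\qquad
\lambda_\pm:=q^{k(\deg^\pm b-\deg^\pm a)}=q^{k(\deg^\pm n-\deg^\pm m)}\ .
$$
Thus each of the two elements $n'-\lambda_\pm n$ of $M$ is zero or has width less
than $w(n)$.

If $w(n)\neq w(m)$, then $\lambda_+/\lambda_-=q^{k(w(n)-w(m))}\neq1$, so $n$ is a
linear combination of these two elements. This is impossible when $w(n)=d(M)$.
Therefore $w(m)=d(M)$, and induction on $w(n)$ shows that $M$ is spanned by its
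elements of width $d(M)$. Hence $M=M_0$, which is cyclic by Lemma~\ref{cyc}.
\end{proof}

We recover the following known consequence (cf.\ \cite{BRT}, Theorem~4, and
\cite{RS}, Section~4.1).

\begin{corollary}
A domain $B$ that is Morita equivalent to $A_q$ and has a nonscalar unit is
isomorphic to $A_q$. In particular, $A_{q'}$ is Morita equivalent to $A_q$ exactly
when $q'=q^{\pm1}$.
\end{corollary}

\begin{proof}
By Lemma~\ref{ideal}, $B\cong\End_A(M)$ for a nonzero right ideal $M$. By
Theorem~\ref{rigid}, $M\cong A$, so $B\cong A$. This applies to $B=A_{q'}$. The
commutator subgroup of the unit group of $A_q$ is the infinite cyclic group
$q^\Z\subset\C^*$, so $A_{q'}\cong A_q$ implies $q'=q^{\pm1}$. Conversely,
exchanging $x$ and $y$ identifies $A_q$ with $A_{q^{-1}}$.
\end{proof}

\section{Appendix: Noncommutative Tori of Higher Rank}

Here we replace $\C$ by an arbitrary field $K$. A \emph{quantum torus} of rank
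$n$ is a $K$-algebra $T$ with invertible generators $x_1,\dots,x_n$ and relations
$x_ix_j=q_{ij}x_jx_i$ for $i<j$, where $q_{ij}\in K^*$. It is a domain with a
basis of monomials, and the dimension count in Lemma~\ref{std}$(2)$ applies to
it.

\begin{theorem}\label{high}
Let $T$ be a simple quantum torus, and let $B$ be a $K$-algebra which is a domain
spanned by its units. Then every invertible $B$-$T$-bimodule is free of rank one
over $T$. In particular, $\Pic(T)\cong\Aut(T)/\Inn(T)$.
\end{theorem}

\begin{proof}
Order $\Z^n$ lexicographically, so that $\Z_{\ge0}^n$ is well ordered. We define a
width $\delta:T\setminus\{0\}\to\Z_{\ge0}^n$ by induction on $n$, starting with
the empty tuple for $n=0$. Let $T'$ be the quantum torus on
$x_1,\dots,x_{n-1}$; its simplicity is not required. For
$a=\sum_{i=r}^s x_n^ia_i$ with $a_i\in T'$ and $a_r,a_s\neq0$, put
$$
\delta(a):=(s-r,\ \delta(a_s))\ .
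$$
This depends only on which monomials occur in $a$, and conjugation by $x_n$ only
rescales monomials. It follows by induction that
$\delta(ab)=\delta(a)+\delta(b)$. We claim that
\begin{equation}\label{div}
\delta(a)=\delta(b)\ \Longrightarrow\ a=bu\ \text{ or }\
\delta(a-bu)<\delta(a)\quad\text{for some unit }u\ .
\end{equation}
For $n=0$ this is clear. For $n>0$, multiply $b$ on the right by a power of $x_n$
so that $a$ and $b$ have the same extreme degrees $r$ and $s$ in $x_n$. Let
$u\in T'$ be the unit that the inductive hypothesis provides for $a_s$ and $b_s$.
If $a_s=b_su$, then $a-bu$ is zero or the first entry of $\delta(a-bu)$ is less
than $s-r$. Otherwise that entry is at most $s-r$, and the remaining entries form
$\delta(a_s-b_su)<\delta(a_s)$. This proves \eqref{div}.

Let $M$ be a nonzero right ideal of $T$, and choose $0\ne m\in M$ with $\delta(m)$
least. By \eqref{div}, every element of $M$ with the same value of $\delta$ lies
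in $mT$. This is Lemma~\ref{cyc} with $\delta$ in place of $w$. The proof of
Lemma~\ref{inv} carries over unchanged, since $\Z^n$ is a totally ordered group.
The proofs of Theorem~\ref{key}, Lemma~\ref{ideal} and Proposition~\ref{onto} use
only these two lemmas and the fact that the algebra is a simple domain spanned by
its units, so they carry over as well. For an invertible $B$-$T$-bimodule $P$ we
have $\End_T(P)\cong B$, and the analogues of Lemma~\ref{ideal} and
Theorem~\ref{key} give $P\cong T$ as a right module. The last assertion is the
analogue of Proposition~\ref{onto}.
\end{proof}

\begin{remark}
A tensor product of algebras $A_q$ with parameters satisfying \eqref{nu} is
simple, by the proof of Lemma~\ref{std}$(1)$. So Theorem~\ref{high} includes the
case treated in \cite{T}. It also shows that a quantum torus Morita equivalent to
a simple one is isomorphic to it. Over $\C$, this is recorded in \cite{RS},
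Section~4.1.
\end{remark}

\end{document}
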